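\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\ide}{id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\wt}{\widetilde}
\newcommand{\bu}{\bullet}

\begin{document}

\title[Trivial deformations of crossed products]{Universal deformation formulas and trivial deformations of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study when the deformation of a crossed product $S(V)\#_fG$ given by the $q$-exponential formula is trivial. For the family considered by Guccione, Guccione and Valqui we remove the extra hypothesis on the coefficients and prove, for any group and in any characteristic, that three conditions are equivalent: the deformation is trivial, its infinitesimal is a coboundary, and certain explicit polynomials lie in certain linear ideals. If $q$ is not a root of unity, the equivalence holds for skew derivations of arbitrary rank that annihilate the group. At each root of unity $q\ne1$ this general statement is false: there are nontrivial deformations that are trivial up to arbitrarily high order.
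\end{abstract}

\maketitle

\section*{Introduction}

A universal deformation formula, in the sense of Giaquinto and Zhang~\cite{GZ}, deforms all the module algebras over a given bialgebra at once. Extending unpublished work of these authors and the case $q=-1$ of~\cite{CGW}, Witherspoon~\cite{W} proved that $F=\exp_q(tD_1\otimes D_2)$ is such a formula for a Hopf algebra $H_q$ with two skew primitive generators $D_1,D_2$. She applied it to crossed products $A=S(V)\#_fG$, and showed that her deformations $A_F$ are nontrivial for finite groups over $\mathbb C$. Guccione, Guccione and Valqui~\cite{GGV} allowed arbitrary groups and fields. They described the actions in which $D_i$ annihilates the group and a hyperplane $V_i$ of $V$, with $V_1\neq V_2$. We say that these actions have \emph{rank one}. They are given by two elements $D_i\cdot x_i=\sum_gP^{(i)}_gw_g$, where $x_1\in V_2\setminus V_1$ and $x_2\in V_1\setminus V_2$. The main theorem of~\cite{GGV} concerns the family in which $P^{(i)}_g\in S(V_i)$, and asserts that $A_F$ is nontrivial under the extra hypothesis $P^{(i)}_g\in S(V_1\cap V_2)$. Shakalli~\cite{S} obtained nontriviality results of the same kind for quantum symmetric algebras. These works give sufficient conditions, and they do not address what happens when the infinitesimal is a coboundary.

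Here we obtain necessary and sufficient conditions (Theorem~\ref{main}). Write $(D_1\cdot x_1)(D_2\cdot x_2)=\sum_g R_gw_g$, and let $I_g$ be the ideal of $S(V)$ generated by all ${}^gv-v$ with $v\in V$. For every action of rank one, the infinitesimal is a coboundary if and only if $R_g\in I_g$ for all $g$. This condition is equivalent to the triviality of the whole deformation for the entire family $P^{(i)}_g\in S(V_i)$, in any characteristic, and for every action of rank one in characteristic zero. The criterion also shows that the statement in~\cite{GGV} needs a correction (Remark~\ref{correction}). We then drop the rank hypothesis. If $q$ is not a root of unity, the infinitesimal still decides triviality, and every nontrivial $A_F$ is equivalent to one that satisfies the extra hypothesis of~\cite{GGV}. If $q\ne1$ is a root of unity, the infinitesimal does not decide triviality, and neither does any fixed truncation of $A_F$ (Theorem~\ref{counter}).

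We always assume that the $D_i$ annihilate the group, as they do in the explicit families of~\cite{W,GGV}. Two cases remain in which we do not know whether a coboundary infinitesimal forces triviality. One is $q=1$ in higher rank. The other is rank one at a root of unity in positive characteristic, when $G$ contains transvections and some $P^{(i)}_g\notin S(V_i)$.

Several ideas below are borrowed. The quotients $S(V)/I_g$ are familiar from the computations of Hochschild cohomology in~\cite{F,GK,W}. Making the skew derivations inner by inverting roots of reflections imitates the Dunkl embedding~\cite{EG}. Lemma~\ref{gauge} uses Connes' matrix trick for cocycle equivalent actions~\cite{C}, and the end of the proof of Theorem~\ref{counter} is a standard argument from Gerstenhaber's theory~\cite{Ge}.

Section~1 deals with inner skew derivations of arbitrary algebras. In Section~2 we analyze the actions on crossed products. In Section~3 we state the main result and prove it, treating separately the different values of $q$. Section~4 contains the counterexamples. Results of~\cite{GGV} are numbered as in its arXiv version.

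\section{Preliminaries}

Throughout, $k$ is a field and $q\in k^\times$. We let $l$ be the order of $q$ if $q\ne1$ is a root of unity, and we put $l=\infty$ otherwise. If $q=1$ we assume that $k$ has characteristic zero, since otherwise $\exp_q$ is not defined. We use the usual $q$-factorials and $q$-binomial coefficients, and we set $d^{(n)}=d^n/(n)!_q$ for $n<l$.

\subsection{The deformation formula}
An $H_q$-module algebra structure on an algebra $A$, or \emph{$H_q$-structure}, amounts to an automorphism $\tau$ and linear maps $d_1,d_2\colon A\to A$ such that
\begin{gather*}
d_1(ab)=d_1(a)\tau(b)+a\,d_1(b),\qquad d_2(ab)=d_2(a)b+\tau(a)d_2(b),\\
d_i\tau=q\tau d_i,\qquad d_1d_2=d_2d_1,\qquad d_i^l=0\ \text{ if }l<\infty.
\end{gather*}
By~\cite[Section~3]{W}, the product
$$
a*b=\sum_{n<l}t^n\,d_1^{(n)}(a)\,d_2^n(b)
$$
is associative on $A[[t]]$. This is the deformation $A_F$, and $\Phi(a,b)=d_1(a)d_2(b)$ is its infinitesimal. We denote its commutator by $[a,b]_*$. Note that $a*b=ab$ if $d_1(a)=0$ or $d_2(b)=0$. Two deformations are \emph{equivalent} if there is a $k[[t]]$-algebra isomorphism between them that is the identity modulo $t$. A deformation is \emph{trivial} if it is equivalent to $A[[t]]$ with the undeformed product. The cocycle $\Phi$ is a coboundary if and only if $A_F$ is trivial modulo $t^2$.

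\begin{remark}\label{braided}
The braided structures of~\cite[Theorem~2.4]{GGV} are given by maps $\varsigma,\delta_1,\delta_2$ and an automorphism $\alpha$ commuting with them. Their product is $\sum t^n\delta_1^{(n)}(\alpha^{-n}(a))\delta_2^n(b)$. The maps $\tau=\varsigma\alpha^{-1}$, $d_1=\delta_1\alpha^{-1}$ and $d_2=\delta_2$ form an $H_q$-structure with the same product. So our results cover the braided case.
\end{remark}

\subsection{Inner skew derivations}
For $c\in A$ with $\tau(c)=q^{-1}c$ we put
$$
\iota_1(c)(a)=c\,\tau(a)-ac\quad\text{and}\quad\iota_2(c)(a)=ca-\tau(a)c,
$$
and we call these maps \emph{inner}. A direct computation gives
\begin{equation}\label{Z}
[\iota_1(c_1),\iota_2(c_2)](a)=[Z,\tau(a)],\quad\text{where } Z=q^{-1}c_1c_2-c_2c_1=\iota_1(c_1)(c_2).
\end{equation}

\begin{lemma}\label{Psi}
Assume that $d_2=\iota_2(c)$. The $k[[t]]$-linear bijection $\Psi(a)=\sum_{n<l}t^nd_1^{(n)}(a)c^n$ satisfies
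\begin{equation}\label{defect}
\Psi(a)\Psi(b)-\Psi(a*b)=\sum_{\substack{i,j,n<l\\ i+j\ge l}}t^{i+j+n}\,\frac{d_1^{i+n}(a)\;\tau^id_2^nd_1^j(b)\;c^{i+j}}{(i)!_q(j)!_q(n)!_q}.
\end{equation}
In particular $\Psi(a*b)=\Psi(a)\Psi(b)$ if $a$ or $b$ lies in $\ker d_1$, on which $\Psi$ is the identity. If $l=\infty$, then $\Psi$ is an algebra isomorphism $A_F\to A[[t]]$.
\end{lemma}

\begin{proof}
Induction on $N$ gives
\begin{equation}\label{binom}
c^Nb=\sum_{i+n=N}\binom Ni_{q}\tau^id_2^n(b)c^i,\qquad d_1^N(ab)=\sum_{i+j=N}\binom Ni_{q}d_1^i(a)\,\tau^id_1^j(b).
\end{equation}
By the first formula, $\Psi(a)\Psi(b)$ is the sum of the terms in~\eqref{defect} over all $i,j,n<l$. By the second, $\Psi(a*b)$ is the sum of those with $i+j<l$.
\end{proof}

Since $(\tau,d_2,d_1)$ is an $H_q$-structure on the opposite algebra, for $l=\infty$ the deformation is also trivial when $d_1$ is inner.

\begin{lemma}\label{gauge}
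Let $l=\infty$, and let $(\tau,d_1,d_2)$ and $(\tau,d'_1,d'_2)$ be $H_q$-structures with $d_i=d'_i+\iota_i(e_i)$. If
\begin{equation}\label{theta}
d'_1(e_2)-d'_2(e_1)+\iota_1(e_1)(e_2)=0,
\end{equation}
then their deformations are equivalent.
\end{lemma}

\begin{proof}
On the algebra of upper triangular $2\times2$ matrices over $A$, let $\tau$ and $d'_i$ act entrywise, and put $\hat d_i=d'_i+\iota_i(\diag(e_i,0))$. This map acts by $d_i$ and $d'_i$ on the two diagonal entries. On the corner, $[\hat d_1,\hat d_2]$ sends $m$ to $\theta\tau(m)$, where $\theta$ is the left side of~\eqref{theta}. So $(\tau,\hat d_1,\hat d_2)$ is an $H_q$-structure. Let $j$ be the matrix unit of the corner. The maps $a\mapsto\diag(a,0)*j$ and $b\mapsto j*\diag(0,b)$ are bijections onto the corner, because they are so modulo $t$. By associativity, the equation $\diag(a,0)*j=j*\diag(0,b)$ defines an equivalence $a\mapsto b$.
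\end{proof}

\begin{lemma}\label{conj}
Let $l=\infty$ and $d_i=\iota_i(c_i)$, with $c_1c_2=qc_2c_1$. Let $\Psi$ be the map of Lemma~\ref{Psi} and $E=\sum_j(-t)^jc_1^jc_2^j/(j)!_q$. Then
$$
E\,\Psi(a)E^{-1}=\sum_n(-t)^nc_1^n\,d_2^{(n)}(a).
$$
\end{lemma}

\begin{proof}
The $q$-binomial formula gives
$$
d_1^{(n)}(a)=\sum_{i+j=n}\frac{(-1)^jq^{-ij-\binom i2}}{(i)!_q(j)!_q}\,c_1^i\tau^i(a)c_1^j,\qquad
d_2^{(n)}(a)=\sum_{i+j=n}\frac{(-1)^iq^{-ij-\binom i2}}{(i)!_q(j)!_q}\,c_2^j\tau^i(a)c_2^i.
$$
Put $\Lambda(a)=\sum_it^iq^{-\binom i2}c_1^i\tau^i(a)c_2^i/(i)!_q$. Since $c_1^ic_2^j=q^{ij}c_2^jc_1^i$, we obtain $\Psi(a)=\Lambda(a)E$, while the right side in the statement is $E\Lambda(a)$.
\end{proof}

\section{$H_q$-module algebra structures on crossed products}

Let $G$ be a group acting on a finite dimensional vector space $V$, let $S=S(V)$, and let $f\colon G\times G\to k^\times$ be a normal cocycle. The algebra $A=S\#_fG$ is generated by $V$ and elements $w_g$, subject to
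\begin{equation}\label{rel}
vv'=v'v,\qquad w_gv={}^gv\,w_g,\qquad w_gw_h=f(g,h)w_{gh},\qquad w_1=1.
\end{equation}
Hence $A_F$ is trivial (modulo $t^n$) if and only if these generators have lifts to $A_F$ that satisfy~\eqref{rel} (modulo $t^n$). We call an $H_q$-structure on $A$ \emph{admissible} if
$$
\tau(V)=V,\qquad\tau(w_g)\in kw_g,\qquad d_1(w_g)=d_2(w_g)=0\qquad\text{for all }g\in G.
$$
These correspond to the structures of~\cite[Theorem~3.5]{GGV} with $D_i\cdot w_g=0$. We fix one of them. Only the first relation in~\eqref{rel} can then fail in $A_F$.

\subsection{Poles}
Let $B=\bigoplus_{n\in\mathbb Z}AT^n$, where $TaT^{-1}=\tau(a)$. This is a crossed product of $S$ with $\wt G=G\times\mathbb Z$, with $w_{(g,n)}=w_gT^n$. We write $|(g,n)|=n$. Let $K$ be the field of fractions of $S$, and let $A_K\subseteq B_K$ be the corresponding crossed products over $K$. An element $b=\sum b_gw_g$ of $B_K$ has \emph{type} $\gamma\in GL(V)$ if every $g$ in its support acts on $V$ as $\gamma$. For $\vartheta\in GL(V)$ we put $\vartheta\bu b=\sum{}^\vartheta b_g\,w_g$.

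The maps $\partial_1(a)=d_1(a)T$ and $\partial_2(a)=T^{-1}d_2(a)$ are derivations from $A$ to $B$, and
\begin{equation}\label{equi}
w_g\partial_i(v)w_g^{-1}=q^{-|g|}\partial_i({}^gv)\qquad\text{for $g\in\wt G$ and $v\in V$.}
\end{equation}
Write $\partial_i(v)=\sum_{g\in\Sigma_i}\pi_g(v)w_g$, with nonzero linear maps $\pi_g\colon V\to S$. The set $\Sigma_i$ is finite, and it is stable under conjugation by~\eqref{equi}. We have $|g|=1$ on $\Sigma_1$ and $|g|=-1$ on $\Sigma_2$.

\begin{lemma}\label{poles}
Let $g\in\Sigma_i$. If $g$ acts trivially on $V$, then $q=1$. Otherwise:
\begin{enumerate}
\item There is a unique $p_g\in K$ with $\pi_g(v)=p_g({}^gv-v)$ for all $v$, and ${}^gp_g=q^{-|g|}p_g$.
\item If $p_g\notin S$, then $(g-1)V$ is a line $ky_g$, we have $y_gp_g\in S$, and ${}^gy_g=q^{|g|}y_g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying $\partial_i$ to $vv'=v'v$ gives $\pi_g(v)({}^gv'-v')=\pi_g(v')({}^gv-v)$, and~\eqref{equi} gives ${}^g(\pi_g(v))=q^{-|g|}\pi_g({}^gv)$. The first assertion and item~(1) follow. The denominator of $p_g$ divides every element of $(g-1)V$. So if $p_g\notin S$, then $(g-1)V$ is a line $ky_g$ and $y_gp_g\in S\setminus y_gS$. Since $g$ acts trivially on $S/y_gS$, the eigenvector $y_gp_g$ is fixed by $g$. This proves~(2).
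\end{proof}

If $q\ne1$, we put $C_i=\sum_{g\in\Sigma_i}p_gw_g$, $c_1=C_1T^{-1}$ and $c_2=TC_2$. By~\eqref{equi} and the uniqueness of $p_g$,
\begin{equation}\label{C}
w_gC_iw_g^{-1}=q^{-|g|}C_i\qquad\text{for all }g\in\wt G.
\end{equation}
Thus $d_i=\iota_i(c_i)$, since both sides agree on the generators. These formulas extend the structure to $A_K$, and the element $Z$ of~\eqref{Z} is central in $A_K$.

\subsection{Structures of rank one}
The structure has \emph{rank one} if the spaces $V_i=V\cap\ker d_i$ are distinct hyperplanes. This is the setting of~\cite[Theorem~3.18]{GGV}. Put $W=V_1\cap V_2$, and choose $x_1\in V_2\setminus W$ and $x_2\in V_1\setminus W$. By~\eqref{equi} the $V_i$ are $\wt G$-stable, so ${}^gx_i\in\lambda_i(g)x_i+W$ for certain characters $\lambda_i$. By Lemma~\ref{poles}, the elements of $\Sigma_i$ fix $V_i$ pointwise.

We let $r$ and $s$ range over the images in $GL(V)$ of $\Sigma_1$ and $\Sigma_2$, respectively. They commute, and $rs$ determines both $r$ and $s$. Put $y_r={}^rx_1-x_1\in V_2$ and $y_s={}^sx_2-x_2\in V_1$, and decompose by types
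$$
P=\partial_1(x_1)=\sum_rP_r,\qquad Q=\partial_2(x_2)=\sum_sQ_s,\qquad u=d_1(x_1)d_2(x_2)=PQ.
$$
For $g\in\wt G$ we have ${}^gy_r=\lambda_1(g)y_{grg^{-1}}$, ${}^gy_s=\lambda_2(g)y_{gsg^{-1}}$ and
\begin{equation}\label{PQ}
w_gP_rw_g^{-1}=q^{-|g|}\lambda_1(g)P_{grg^{-1}},\qquad w_gQ_sw_g^{-1}=q^{-|g|}\lambda_2(g)Q_{gsg^{-1}}.
\end{equation}
For $b\in B$ define $\partial_r(b)=y_r^{-1}P_r(b-r^{-1}\bu b)$ if $r\ne\ide$, and $\partial_r(b)=P_r\,\partial b/\partial x_1$ if $r=\ide$, where the derivative acts on the coefficients. Define $\partial_s$ similarly. On $A$ we have $\partial_1=\sum_r\partial_r$ and $\partial_2=\sum_s\partial_s$. Separating types in $d_1d_2(x_2)=0$ and $d_2d_1(x_1)=0$, we obtain
\begin{equation}\label{mutual}
\partial_r(Q_s)=0\quad\text{and}\quad\partial_s(P_r)=0\qquad\text{for all $r$ and $s$.}
\end{equation}

\begin{lemma}\label{roots}
Let $q\ne1$. The following facts hold, as do their analogues for $r$:
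\begin{enumerate}
\item $\lambda_2(s)\ne1$ for all $s$.
\item If $k$ has characteristic zero, or no element of $G$ acts as a transvection, then the $s$ commute with each other.
\item If $\lambda_2(s)=\lambda_2(s')$, then some $\vartheta\in\langle s,s'\rangle$ carries $ky_{s'}$ to $ky_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\lambda_2(s)=1$, then $s$ is unipotent and fixes $y_s$, which contradicts Lemma~\ref{poles}. So each line $ky_s$ contains a unique vector $x_2+z_s$ with $z_s\in W$. The translations $x_2\mapsto x_2+z$ in the group generated by the $s$ permute these finitely many vectors freely, so they form a finite group. It contains the commutators, which come from $G$. This proves~(2). For~(3), let $a=\lambda_2(s)$, and let $\mathcal T\subseteq W$ be the group of translations in $\langle s,s'\rangle$. It is finite and stable under multiplication by $a$, so $(a-1)\mathcal T=\mathcal T$. Since $s^{-1}s'$ is the translation by $(a-1)(z_{s'}-z_s)$, we get $z_s-z_{s'}\in\mathcal T$.
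\end{proof}

\section{Triviality of the deformations}

Recall that $I_g$ is the ideal of $S$ generated by $(g-1)V$.

\begin{theorem}\label{main}
For an admissible $H_q$-structure on $A=S(V)\#_fG$, consider the conditions:
\begin{itemize}
\item[(a)] $A_F$ is trivial.
\item[(b)] $\Phi$ is a Hochschild coboundary.
\item[(c)] $d_1(v)d_2(v')-d_1(v')d_2(v)\in\bigoplus_{g\in G}I_gw_g$ for all $v,v'\in V$.
\end{itemize}
We always have \textup{(a)}$\Rightarrow$\textup{(b)}$\Rightarrow$\textup{(c)}. Moreover:
\begin{enumerate}
\item If $q$ is not a root of unity, the three conditions are equivalent.
\item In rank one, \textup{(b)} and \textup{(c)} are equivalent.
\item In rank one, the three conditions are equivalent under any one of the following hypotheses:
\begin{itemize}
\item[(i)] the coefficients of $d_i(x_i)$ lie in $S(V_i)$, for $i=1,2$;
\item[(ii)] $k$ has characteristic zero, or no element of $G$ acts as a transvection;
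\item[(iii)] the elements of $\Sigma_i$ commute as operators on $V$, for $i=1,2$.
\end{itemize}
\end{enumerate}
\end{theorem}

In rank one, condition~(c) says that $u\in\bigoplus I_gw_g$, that is,
\begin{equation}\label{c}
P_rQ_s\in y_rB+y_sB\qquad\text{for all $r$ and $s$.}
\end{equation}

\begin{corollary}\label{cor}
For the structures of~\cite[Corollary~3.21]{GGV}, write $(D_1\cdot x_1)(D_2\cdot x_2)=\sum_gR_gw_g$. Then $A_F$ is nontrivial if and only if $R_g\notin I_g$ for some $g$. For the structures of~\cite[Theorem~3.6]{GGV}, in which $D_i\cdot x_i=P_iw_{g_i}$, the deformation is nontrivial if and only if neither $P_1$ nor $P_2$ lies in $I_{g_1g_2}$.
\end{corollary}

\begin{proof}
By Remark~\ref{braided}, $u$ is a nonzero scalar multiple of $(D_1\cdot x_1)(D_2\cdot x_2)$. The first family satisfies~(i) and the second satisfies~(iii). In the second, $P_2$ is an eigenvector of $g_1$ and $I_{g_1g_2}$ is prime.
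\end{proof}

For instance, let $l<\infty$, let $G=\langle g\rangle$ have order $l$ and act on $k^2$ by $\diag(q,q^{-1})$, and take $D_1\cdot x_1=\phi(x_2^l)$ and $D_2\cdot x_2=\psi(x_1^l)w_g$. Then $A_F$ is nontrivial exactly when $\phi(0)\psi(0)\ne0$. The theorem of~\cite{GGV} covers only constant $\phi$ and $\psi$.

\begin{remark}\label{correction}
Suppose that $q\neq 1$ and that all the coefficients lie in $S(W)$, as assumed in~\cite[Section~4]{GGV}. Then $A_F$ is nontrivial if and only if $u\ne0$. The proof given there overlooks that $u$ may vanish, and it also uses that the $x_i$ are eigenvectors. The following examples, with $q=1$, $f=1$ and $\tau=\ide$, satisfy the stated hypotheses and have trivial deformations.
\begin{itemize}
\item[-] $G=\{1,g\}$ acts trivially, $d_1=(1+w_g)\,\partial/\partial x_1$ and $d_2=(1-w_g)\,\partial/\partial x_2$. Here $a*b=ab$.
\item[-] $G=\langle g\rangle\simeq\mathbb Z$ acts on $k^3$ by the transvection $x_1\mapsto x_1+x_3$, $d_1=[w_g,-]$ and $d_2=\partial/\partial x_2$. Here $u=x_3w_g\neq0$, but $d_1$ is inner.
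\end{itemize}
\end{remark}

\subsection{The infinitesimal}
It is clear that (a) implies (b). If $\Phi(a,b)=a\phi(b)-\phi(ab)+\phi(a)b$, then
\begin{equation}\label{anti}
\Phi(v,v')-\Phi(v',v)=[v,\phi(v')]+[\phi(v),v']\in\textstyle\bigoplus_gI_gw_g.
\end{equation}
So (b) implies (c).

\begin{lemma}\label{first}
Assume rank one and~\textup{(c)}. There are $\beta_1,\beta_2\in A$ and $b_g\in A$, for $g\in G$, all commuting with $W$, such that
\begin{equation}\label{beta}
\begin{gathered}
u+[x_1,\beta_2]+[\beta_1,x_2]=0,\\
\beta_i-\lambda_i(g)^{-1}w_g\beta_iw_g^{-1}=[b_g,x_i],\qquad b_{gh}=b_g+w_gb_hw_g^{-1}.
\end{gathered}
\end{equation}
Consequently \textup{(b)} holds.
\end{lemma}

\begin{proof}
In type $rs$ the first equation reads $P_rQ_s=y_r\beta_2-y_s\beta_1$, which is solvable by~\eqref{c}. If $y_r$ and $y_s$ are linearly independent, choose any solution. If not, choose $(0,y_r^{-1}P_rQ_s)$ when $y_r\neq0$, choose $(-y_s^{-1}P_rQ_s,0)$ when $y_r=0\ne y_s$, and choose $(0,0)$ when both vanish. By~\eqref{PQ}, the elements $\lambda_i(g)^{-1}w_g\beta_iw_g^{-1}$ form another solution, which agrees with the first in the dependent types. In an independent type, the difference of two solutions is $(y_rb,y_sb)=([b,x_1],[b,x_2])$ for a unique $b$. This defines $b_g$, and the last equation follows from uniqueness. Now $x_i+t\beta_i$, the elements of $W$, and $(1+tb_g)w_g$ satisfy~\eqref{rel} in $A_F$ modulo $t^2$.
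\end{proof}

\subsection{First case: $q$ is not a root of unity}
In this subsection the rank is arbitrary. Let $\Pi_i=\{g\in\Sigma_i:p_g\notin S\}$. If $\Pi_1$ or $\Pi_2$ is empty, then one of the $d_i$ is inner and $A_F$ is trivial by Lemma~\ref{Psi}. So we assume that both are nonempty. Each $g\in\Pi_1\cup\Pi_2$ is a diagonalizable reflection, and the decomposition $V=ky_g\oplus V^g$ defines the degree in $y_g$.

\begin{lemma}\label{rigid}
The following facts hold:
\begin{enumerate}
\item All the elements of $\Pi_i$ act by the same reflection. It commutes with $\wt G$, and we denote its root by $y_i$. For $g\in\Pi_i$, the function $p_g$ is homogeneous of degree $-1$ in $y_i$.
\item $Z$ is homogeneous of degree $-2$ in $y_1$.
\item If $y_1$ and $y_2$ are independent, there is $m\ge0$ such that $p_g$ is homogeneous in $(y_1,y_2)$, of bidegree $(-1,m)$ for $g\in\Pi_1$ and $(m,-1)$ for $g\in\Pi_2$.
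\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega$ be the union of $\Sigma_1$, $\Sigma_2$ and the support of $Z$. It is finite and stable under conjugation, so there is $n\geq1$ such that $g^n$ commutes with $h$ for all $g,h\in\Omega$. Define scalars by $w_g^nw_h^n=\epsilon(g,h)w_h^nw_g^n$, and put $N=n^2$. Then
$$
\epsilon(g,h)\epsilon(h,g)=1\quad\text{and}\quad w_g^Nw_hw_g^{-N}=\epsilon(g,h)w_h.
$$
Let $g,h\in\Pi_1\cup\Pi_2$. The reflection $g^n$ has the same root and hyperplane as $g$, so $h$ preserves both. Hence either $g$ and $h$ have the same root line and hyperplane, or $y_h\in V^g$ and $y_g\in V^h$. By~\eqref{C}, $\epsilon(g,h)\,{}^{g^N}\!p_h=q^{-|g|N}p_h$. As $q$ is not a root of unity, $p_h$ is homogeneous in $y_g$, of some degree $m(g,h)$, and $\epsilon(g,h)=q^{-|g|N(1+m(g,h))}$. Therefore
$$
|g|\,(1+m(g,h))+|h|\,(1+m(h,g))=0.
$$
In particular $m(g,g)=-1$. If $y_g$ and $y_h$ are independent, then $m(g,h)$ and $m(h,g)$ are nonnegative. This forces $|g|=-|h|$ and $m(g,h)=m(h,g)$. Since $\Pi_i$ is stable under conjugation, (1) and~(3) follow.

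Let $g\in\Pi_1$, and let $h$ lie in the support of $Z$. Since $Z$ is central, $h$ acts trivially on $V$. As $w_h$ commutes with $C_1$, we get $\epsilon(h,g)=1$. Now $w_gZw_g^{-1}=q^{-2}Z$ shows that $g^N$ multiplies the coefficient of $w_h$ in $Z$ by $q^{-2N}$. This proves~(2).
\end{proof}

\begin{proposition}\label{generic}
If $y_1$ and $y_2$ are proportional, or if $m\ge1$, then $A_F$ is trivial. If $m=0$, then $A_F$ is equivalent to the deformation of a structure of rank one with coefficients in $S(W)$. In all cases \textup{(c)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
Define $c'_i$ like $c_i$, but summing only over $\Pi_i$. Put $d'_i=\iota_i(c'_i)$, $e_i=c_i-c'_i\in A$ and $Z'=q^{-1}c'_1c'_2-c'_2c'_1$. The left side of~\eqref{theta} equals $Z-Z'$. So if $Z=Z'$, then $(\tau,d'_1,d'_2)$ is an admissible structure by~\eqref{Z}, and its deformation $A_{F'}$ is equivalent to $A_F$ by Lemma~\ref{gauge}.

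Suppose that $y_1$ and $y_2$ are proportional. Then $Z'$ is the part of $Z$ of degree $-2$, so $Z=Z'$. Both $d'_i$ vanish on the same hyperplane of $V$. Hence the elements of $V$ commute in $A_{F'}$, and $A_{F'}$ is trivial.

From now on $y_1$ and $y_2$ are independent. Then $Z$ has at most a simple pole along $y_1$, so $Z=0$ by Lemma~\ref{rigid}(2).

If $m=0$, then $Z'$ is the part of $Z$ of bidegree $(-1,-1)$, so $Z'=Z=0$. The new structure has rank one, with $x_i=y_i$ and coefficients in $S(W)$. Thus $[y_1,y_2]_*=tu'$ in $A_{F'}$, where $u'=d'_1(y_1)d'_2(y_2)$ has coefficients in $S(W)$ and is supported on elements $g$ with $I_g=(y_1,y_2)$. The two infinitesimals are cohomologous, so by~\eqref{anti} condition~(c) passes to the new structure. It then says that $u'=0$, and $A_{F'}$ is trivial.

Finally let $m\ge1$. We use a Birkhoff factorization. Let $R$ be the subalgebra of $A[y_1^{-1},y_2^{-1}]$ spanned by the homogeneous elements of nonnegative total degree in $y_1,y_2$, and put $R_i=R\cap A[y_i^{-1}]$. Then $c_1,c_2\in R$ and $R=R_1+R_2$. Hence, for $E$ as in Lemma~\ref{conj}, we can find recursively $E_i\in1+tR_i[[t]]$ with $E_1E=E_2$. By Lemma~\ref{Psi}, applied to $A_K$, the map
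$$
a\mapsto E_2\Psi(a)E_2^{-1}=E_1\bigl(E\Psi(a)E^{-1}\bigr)E_1^{-1}
$$
is an algebra homomorphism from $A_F$ to $A_K[[t]]$. The first expression lies in $A[y_2^{-1}][[t]]$, and the second lies in $A[y_1^{-1}][[t]]$ by Lemma~\ref{conj}. So the map takes values in $A[[t]]$. It is the identity modulo $t$, and therefore $A_F$ is trivial.
\end{proof}

\subsection{Second case: $q=1$}

\begin{proposition}\label{one}
If $q=1$ and the structure has rank one, then \textup{(c)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
The $\partial_i$ extend to commuting derivations of $B$ that annihilate $T$, and $a*b=\sum t^n\partial_1^n(a)\partial_2^n(b)/n!$.

\smallskip
\noindent\emph{Reduction to translations.} Let $E_1=\sum y_r^{-1}P_r$ and $E_2=\sum y_s^{-1}Q_s$, where the sums run over the types with $\lambda_1(r)\ne1$ and $\lambda_2(s)\ne1$. They lie in $B$ by Lemma~\ref{poles}(2), and they commute with all the $w_g$ by~\eqref{PQ}. Put $e_1=E_1T^{-1}$, $e_2=TE_2$ and $d'_i=d_i-\iota_i(e_i)$. By~\eqref{mutual}, the maps $d'_1d'_2$ and $d'_2d'_1$ vanish on the generators of $A$. Their difference is a skew derivation, so they are equal. Also $\partial_r(E_2)=\partial_s(E_1)=0$ for all $r$ and $s$, so each term in~\eqref{theta} vanishes. By Lemma~\ref{gauge} we may discard these types, which preserves~\eqref{c}. If some $d'_i$ is zero, we are done. So we may assume that all $y_r$ and $y_s$ lie in $W$.

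Suppose that some $r\ne\ide$, coming from $g\in\Sigma_1$. A power $g^n$ with $n\geq1$ commutes with $\Sigma_1\cup\Sigma_2$. By~\eqref{PQ}, each coefficient of $P$ and $Q$ is an eigenvector of the translation $g^n$, and so it is fixed by it. Since the characteristic is zero, these coefficients do not involve $x_1$. Likewise, they do not involve $x_2$ if some $s\ne\ide$.

\smallskip
\noindent\emph{The case in which $Q$ has type $\ide$.} Here $\partial_2=Q\,\partial/\partial x_2$ and $\partial_1=P_{\ide}\,\partial/\partial x_1+[C,-]$, where $C=\sum_{r\ne\ide}y_r^{-1}P_r$ and $P_{\ide}$ may be zero. By~\eqref{c}, $CQ\in B$ and $P_{\ide}Q=0$. Also $P_{\ide}B=BP_{\ide}$ by~\eqref{PQ}. Hence $\phi(a)=C\partial_2(a)$ maps $B$ to $B$, preserves $A$, and satisfies
$$
\phi(ab)=\phi(a)b+a\phi(b)+\partial_1(a)\partial_2(b).
$$
The $\partial_i$ are $S(W)$-linear, and they annihilate $C$ by~\eqref{mutual} and the previous paragraph. So $\phi$ commutes with them. Exponentiating the displayed identity gives $e^{t\phi}(ab)=e^{t\phi}(a)*e^{t\phi}(b)$, and $A_F$ is trivial. If $P$ has type $\ide$, the same argument works with $\phi(a)=-\partial_1(a)\sum_{s\ne\ide}y_s^{-1}Q_s$.

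\smallskip
\noindent\emph{The remaining case.} Now all the coefficients lie in $S(W)$, so $[x_1,x_2]_*=tu$. Let $\Gamma$ be the normal subgroup of $G$ that acts trivially on $W$ and on $V/W$. Let $\mathcal Z$ be the center of $S(W)\#_f\Gamma=S(W)\otimes(k\#_f\Gamma)$. It is graded by types, it is stable under $[x_i,-]$ and under conjugation by the $w_g$, and it is a direct summand of $A$ as an $S(W)$-module. By~\eqref{PQ} it contains $u$. Therefore the construction in Lemma~\ref{first} can be carried out with $\beta_i,b_g\in\mathcal Z$. Both $d_i$ annihilate $\mathcal Z$, and $\mathcal Z$ is commutative. So~\eqref{beta} shows that $x_i+t\beta_i$, the elements of $W$, and $\exp(tb_g)w_g$ satisfy~\eqref{rel} exactly in $A_F$.
\end{proof}

\subsection{Third case: rank one and $q\ne1$}
Here $q$ may be a root of unity, and then Lemmas~\ref{gauge} and~\ref{conj} are not available.

\begin{proposition}\label{family}
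If $q\ne1$ and hypothesis \textup{(i)} holds, then \textup{(c)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
We first correct $x_1$, and then we solve a linear equation to correct $x_2$. By Lemmas~\ref{roots}(1) and~\ref{poles}(2), $\lambda_1(r)=q$ and $\lambda_2(s)=q^{-1}$. Let $P_r^s$ be the element with coefficients in $S(W)$ obtained from $P_r$ by setting $y_s=0$. Define $Q_s^r$ similarly, and put $P^s=\sum_rP_r^s$. Equation~\eqref{mutual} says that
\begin{equation}\label{inv}
P_r(r^{-1}\bu Q_s)=P_rQ_s\quad\text{and}\quad Q_s(s^{-1}\bu P_r)=Q_sP_r.
\end{equation}
In each product one factor is free of $x_1$ and the other is free of $x_2$. So these equations remain true if the left factor is replaced by $P_r^{s'}$ or $Q_s^{r'}$, respectively. From~\eqref{PQ} and~\eqref{inv} we get $Q_sP_r=qP_rQ_s$. Hence~\eqref{c} gives
\begin{equation}\label{zero}
Q_s^rP_r^s=0.
\end{equation}

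\smallskip
\noindent\emph{Step 1.} Define elements of $A$ by
$$
\omega=q^{-1}\sum_sy_s^{-1}Q_s(P-P^s)\quad\text{and}\quad\upsilon_r=q^{-1}\sum_sQ_sP_r^s.
$$
They commute with $W$. For $g\in G$ we have $w_g\omega w_g^{-1}=\lambda_1(g)\omega$ and $w_g\upsilon_rw_g^{-1}=\lambda_1(g)\lambda_2(g)\upsilon_{grg^{-1}}$. By~\eqref{inv}, $d_1(\omega)=d_1(\upsilon_r)=0$, and clearly $d_2(\upsilon_r)=0$ and $d_1^2(x_1)=0$. Thus $X=x_1-t\omega$ satisfies
$$
[X,x_2]_*=t\bigl(u-[\omega,x_2]\bigr)=t\sum_r\upsilon_r.
$$
Let $\omega_{r's'}=q^{-1}y_{s'}^{-1}Q_{s'}(P_{r'}-P_{r'}^{s'})$. We have $\lambda_1=q$ on the support of $\upsilon_r$, and the coefficients of $\upsilon_r$ lie in $S(V_2)$. So, using~\eqref{inv} once more,
$$
\upsilon_r\,\omega=q\sum_{r',s'}\omega_{r's'}\,({r'}^{-1}\bu\upsilon_r)=q\,\omega\,\upsilon_r.
$$
Consequently $[\upsilon_r,X]_*=Y_r*\upsilon_r$, where $Y_r=y_r-(q-1)t\omega$. Note that $Y_r\in(q-1)X+W$ commutes with $X$ in $A_F$.

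\smallskip
\noindent\emph{Step 2.} We claim that for each $r$ there is $\zeta_r\in A_F$ with $Y_r*\zeta_r=\upsilon_r$. For $b\in A$ we have $Y_r*b=y_rb+(q-1)tL(b)$, where
$$
L(b)=P\partial_2(b)-\omega b=q^{-1}\sum_sy_s^{-1}Q_s\bigl(P^sb-P(s^{-1}\bu b)\bigr)\in A.
$$
Let $J=\{b\in B_K:Q_s^rb=0\text{ for all }s\}$. This set is stable under left multiplication by $K$. Since the coefficients of $Q_s^r$ lie in $S(W)$, it is also stable under the operators ${s'}^{-1}\bu$. By~\eqref{PQ},
$$
Q_s^rP=qPQ_s^r,\qquad Q_s^rP^{s'}=qP^{ss's^{-1}}Q_s^r,\qquad Q_s^rQ_{s'}=Q_{ss's^{-1}}Q_s^r.
$$
So $J$ is stable under left multiplication by $P$, $P^{s'}$ and $Q_{s'}$. If $b\in J\cap B$, then $Q_sb=(Q_s-Q_s^r)b\in y_rB$. As $y_r$ is coprime to the $y_s$, it follows that
$$
L(J\cap A)\subseteq J\cap y_rA.
$$
By~\eqref{zero} we have $\upsilon_r\in y_rA$. Once we know that $\upsilon_r\in J$, the recursion $y_rb_0=\upsilon_r$, $y_rb_{n+1}=(1-q)L(b_n)$ defines elements $b_n\in J\cap A$, and $\zeta_r=\sum t^nb_n$ proves the claim.

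To see that $\upsilon_r\in J$, fix $s$ and $s'$, and put $\Xi=Q_{s'}^rQ_s=Q_{s's{s'}^{-1}}Q_{s'}^r$. This element has type $\pi=s's$ and coefficients in $S(V_2)$. So $\Xi(\vartheta\bu b)=(\pi\vartheta\pi^{-1})\bu(\Xi b)$ for $\vartheta\in\langle s,s'\rangle$. Hence the $\vartheta\in\langle s,s'\rangle$ with $\Xi(\vartheta\bu P_r)=\Xi P_r$ form a subgroup. By~\eqref{inv} and the two expressions for $\Xi$, it contains $s$ and $s'$. Take $\vartheta$ as in Lemma~\ref{roots}(3), so that $\vartheta\bu P_r\equiv P_r^{s'}$ modulo $y_s$. Then $\Xi(P_r^{s'}-P_r^s)$ is divisible by ${}^\pi y_s$ and has coefficients in $S(V_2)$, so it is zero. Therefore $\Xi P_r^s=\Xi P_r^{s'}=0$ by~\eqref{zero}, as required.

\smallskip
\noindent\emph{Step 3.} Left multiplication by $Y_r$ is injective on $A_F$. From
$$
Y_r*[\zeta_r,X]_*=[\upsilon_r,X]_*=Y_r*\upsilon_r
$$
we get $[\zeta_r,X]_*=\upsilon_r$. Injectivity also shows that $\zeta_r$ commutes with $W$ and that $w_g\zeta_rw_g^{-1}=\lambda_2(g)\zeta_{grg^{-1}}$. Hence $X$, $x_2+t\sum_r\zeta_r$, the elements of $W$ and the $w_g$ satisfy~\eqref{rel} in $A_F$.
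\end{proof}

\begin{proposition}\label{commuting}
If $q\ne1$ and hypothesis \textup{(iii)} holds, then \textup{(c)} implies \textup{(a)}.
\end{proposition}

\begin{proof}
Commuting diagonalizable reflections with the same hyperplane have the same root line. So we may assume that $y_r\in kx_1$ and $y_s\in kx_2$ for all $r$ and $s$. The lines $kx_i$ are then $\wt G$-stable. Grade $A'=A[x_1^{-1},x_2^{-1}]$ by total degree in $x_1,x_2$, and call the lowest degree occurring in an element its \emph{order}.

\smallskip
\noindent\emph{Step 1: the order of $a*b$ is at least the sum of the orders of $a$ and $b$.} By Lemma~\ref{poles}, $C_i$ has no terms of degree $0$ in $x_i$. So, modulo terms of positive degree,
$$
C_1\equiv x_1^{-1}(p+x_2p')\quad\text{and}\quad C_2\equiv x_2^{-1}(\bar p+x_1\bar p'),
$$
where $p,p',\bar p,\bar p'$ have coefficients in $S(W)$. Each of these four elements has a single type by Lemma~\ref{poles}(2), and is an eigenvector for conjugation by the $w_g$ by~\eqref{C}. So they are normal elements, and $p'\bar p$ is a scalar multiple of $\bar pp'$. The parts of degree zero of~\eqref{c} and~\eqref{mutual} give $p\bar p=p\bar p'=p'\bar p=0$.

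Now $d_1^n(a)d_2^n(b)$ is a linear combination of products $c_1^i\tau^i(a)c_1^{n-i}c_2^{n-j}\tau^j(b)c_2^j$. Replace each factor $c_1$ and $c_2$ by one of its homogeneous components. If some $c_1$ contributes degree $-1$, the product vanishes unless all $n$ factors $c_2$ contribute positive degree. The same holds with $c_1$ and $c_2$ interchanged. So the total contribution is nonnegative in every nonzero product.

\smallskip
Call a pair $X_1,X_2\in A'[[t]]$ a \emph{frame} if $X_i\equiv x_i$ modulo $t$, each $X_i$ commutes with $W$, and $w_gX_iw_g^{-1}=\lambda_i(g)X_i$ for $g\in G$. An element commuting with $W$ involves only types that fix $W$ and act on $kx_1\oplus kx_2$ as $\diag(a_1,a_2)$. If $b$ has such a type, then $[b,x_i]=(a_i-1)x_ib$.

\smallskip
\noindent\emph{Step 2: if a frame satisfies $[X_1,X_2]_*\equiv t^n\rho$ modulo $t^{n+1}$, then $\rho$ has no component of type $\ide$.} By Lemma~\ref{Psi}, applied to $A'$, the pair $\Psi^{-1}(x_1),x_2$ is a frame that commutes in $A'_F$. So $A'_F$ has a trivialization fixing $W$ and the $w_g$, and it suffices to prove the assertion for the undeformed product.

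The components of type $\ide$ of $X_1$ and $X_2$ commute with $S$ and with each $w_g$ that acts trivially, hence with each other. Write the sum of the remaining components of $X_i$ as $t^m\beta_i$ modulo $t^{m+1}$, where $1\le m\leq n$. Then $[X_1,X_2]\equiv t^m([x_1,\beta_2]+[\beta_1,x_2])$ modulo $t^{m+1}$. If $m=n$, we are done. If $m<n$, then $(a_1-1)x_1\beta_2=(a_2-1)x_2\beta_1$ in each type. So there is a unique $b\in A'$, commuting with $W$ and with no component of type $\ide$, such that $\beta_i=[b,x_i]$. By uniqueness $b$ commutes with the $w_g$. Conjugating the frame by $1-t^mb$ increases $m$ and does not change $\rho$.

\smallskip
\noindent\emph{Step 3.} Suppose that we have a frame in $A[[t]]$ whose entries have positive order, with $[X_1,X_2]_*\equiv t^n\rho$ modulo $t^{n+1}$. For $n=1$ we take $X_i=x_i$. The element $\rho$ commutes with $W$, and it has order at least $2$ by Step~1. Split it according to the type $\diag(a_1,a_2)$ and the bidegree $(i,j)$ in $(x_1,x_2)$. Conjugation by $w_g$ multiplies each piece by $\lambda_1(g)\lambda_2(g)$. Taking $g$ in the support of a nonzero piece, we get $a_1^{i-1}a_2^{j-1}=1$. We also know that $i+j\ge2$, and that $(a_1,a_2)\ne(1,1)$ by Step~2. It follows that either $a_1\ne1$ and $i\ge1$, or $a_2\ne1$ and $j\ge1$.

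Dividing each piece by $(a_1-1)x_1$ or by $(1-a_2)x_2$ accordingly, we obtain $\beta_1,\beta_2\in A$ of positive order with $\rho+[x_1,\beta_2]+[\beta_1,x_2]=0$. The elements $X_i+t^n\beta_i$ form a frame that commutes modulo $t^{n+1}$. In the limit we obtain a commuting frame in $A_F$, and so $A_F$ is trivial.
\end{proof}

\subsection{Proof of the main result}
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) were proved in Subsection~3.1. Item~(1) of Theorem~\ref{main} follows from Subsection~3.2, and item~(2) from Lemma~\ref{first}. For $q=1$, item~(3) is Proposition~\ref{one}. For $q\ne1$, it follows from Propositions~\ref{family} and~\ref{commuting}, since (ii) implies (iii) by Lemma~\ref{roots}(2).\qed

\section{Nontrivial deformations with trivial infinitesimal}

We finally show that item~(1) of Theorem~\ref{main} fails at every root of unity $q\neq1$. In the examples, $d_2$ has rank one on $V$ and $d_1$ has rank two, so the rank hypothesis in item~(3) cannot be removed either.

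\begin{theorem}\label{counter}
Let $k$ have characteristic zero, let $q\in k$ be a primitive $l$-th root of unity with $l\ge2$, and let $N=l(m+1)$ with $m\ge0$. There are a crossed product $A=S(V)\#_fG$, with $\dim V=3$ and $G=(\mathbb Z/l)^2$, and an admissible $H_q$-structure on it with $d_2$ inner, such that $A_F$ is trivial modulo $t^N$ but is not trivial.
\end{theorem}

\begin{proof}
Let $V$ have basis $x,y,z$. Let the generators of $G$ act by $g=\diag(q^{-1},q,1)$ and $h=\diag(q,1,q)$, and choose $f$ so that $w_g^l=w_h^l=1$ and $w_hw_g=qw_gw_h$. Let $\tau$ act on $V$ by $\diag(q,1,1)$, with $\tau(w_g)=qw_g$ and $\tau(w_h)=q^{-1}w_h$. Put
$$
c_1=(q-1)^{-1}\bigl(x^{-1}+x^{N-2}y^{-1}w_g\bigr),\qquad c=zw_h,\qquad d_1=\iota_1(c_1),\qquad d_2=\iota_2(c).
$$
We have $\tau(c_1)=q^{-1}c_1$ and $\tau(c)=q^{-1}c$. Both $d_i$ annihilate $w_g$ and $w_h$, and
$$
d_1(x)=1,\qquad d_1(y)=x^{N-2}w_g,\qquad d_1(z)=d_2(x)=d_2(y)=0.
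$$
So $d_1$ preserves $A$, and it commutes with $d_2$ because $d_1(c)=0$. Since $d_1(x^n)=(n)_qx^{n-1}$, the element $e=d_1^{(l-1)}(y)$ is a nonzero multiple of $x^{lm}w_g$, and $d_1(e)=0$. By~\eqref{binom}, $d_1^l$ is a skew derivation. It vanishes on the generators, so $d_1^l=0$. Also $d_2^l=0$ by~\eqref{binom}, since $\tau^l=\ide$ and $c^l=\pm z^l$ is central. Thus we have an admissible structure.

Let $X=\Psi^{-1}(x)=x-tc$ and $Y=\Psi^{-1}(y)$. By Lemma~\ref{Psi}, they satisfy in $A_F$ the same relations with $z$, $w_g$ and $w_h$ as $x$ and $y$ do in $A$. We have $d_1(X)=1$, and applying $d_1^{(l-1)}$ to $\Psi(Y)=y$ gives $d_1^{(l-1)}(Y)=e$. So~\eqref{defect} yields
$$
\Psi(X*Y)=xy-t^l\tau(e)c^l\quad\text{and}\quad\Psi(Y*X)=yx-t^lec^l.
$$
Since $\tau(e)=qe$, we obtain $[X,Y]_*=\lambda t^lx^{lm}c^lw_g$ with $\lambda\in k^\times$.

From now on all products are taken in $A_F$. The powers of $x$ and those of $c$ are undeformed, because $d_2(x)=d_1(c)=0$. Since $cX=qXc$, we have $x^l=(X+tc)^l=X^l+t^lc^l$. Hence
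$$
[X,Y]_*=\lambda t^Nc^Nw_g+t^lX\theta w_g,\quad\text{where }\theta=\lambda c^l\sum_{j=1}^m\binom mjX^{lj-1}(tc)^{l(m-j)}.
$$
The element $\theta w_g$ satisfies the same relations with $z$, $w_g$ and $w_h$ as $Y$ does, and $[X,\theta w_g]_*=(1-q^{-1})X\theta w_g$. Therefore $Y'=Y-(1-q^{-1})^{-1}t^l\theta w_g$ satisfies those relations too, and
$$
[X,Y']_*=\pm\lambda t^Nz^Nw_g.
$$
So $X,Y',z,w_g,w_h$ define a trivialization $\psi_0$ of $A_F$ modulo $t^N$.

Suppose that $\psi\colon A[[t]]\to A_F$ is a trivialization. Then $\psi^{-1}\psi_0$ is an automorphism of $A[t]/(t^N)$ that is the identity modulo $t$. In characteristic zero it equals $\exp(t\Delta_1+\dots+t^{N-1}\Delta_{N-1})$ for some derivations $\Delta_j$ of $A$, and so it lifts to an automorphism of $A[[t]]$. Thus we may assume that $\psi\equiv\psi_0$ modulo $t^N$. The coefficient of $t^N$ in $[\psi(x),\psi(y)]_*=0$ then gives $z^Nw_g\in[x,A]+[A,y]$. This is impossible, because $z^N\notin I_g=(x,y)$.
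\end{proof}

\end{document}
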